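\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\spa}{\, , \qquad}
\newcommand{\Tin}{T_{\rm in}}
\newcommand{\Tout}{T_{\rm out}}
\newcommand{\rmin}{r_{\rm min}}
\numberwithin{equation}{section}

\begin{document}

\centerline{\huge\bf The Dissipative BIon}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vskip 0.2cm
\noindent
We extend the flowing BIon to heat reservoirs at different temperatures, working in the blackfold effective theory. We compute the three bulk viscosities of the black F1-D3 bound state at any distance from extremality, by two independent methods. They determine the temperature drop along every subsonic flow. At low temperature the thermal resistance stays finite as a thin wormhole is made long. For larger temperature differences the flow chokes. For every throat radius at which the static BIon exists at the hot temperature, and for every colder temperature, we construct and classify the stationary solutions of the leading-order equations. They have exactly one shock, which stands on the cold brane, they carry a flux independent of the cold temperature, and they obey a first law with two temperatures. We also obtain the critical energy flux in closed form, and show that the smallest brane separation grows as the square root of the flux rather than exponentially.

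\tableofcontents

\section{Introduction}

The BIon is a wormhole, threaded by F-string flux, that joins a D-brane to a parallel anti-D-brane \cite{CM,Gibbons}. Its finite-temperature version for D3-branes was obtained in \cite{hot1,hot2} by bending the black F1-D3 bound state with the blackfold method \cite{blackfold}.

Grignani, Harmark, Kift, Marini and Orselli \cite{flowing} then let the brane fluid stream through the wormhole. Their flowing BIon carries a conserved energy flux $W$, has a constant global temperature $T$ and obeys a first law. Its behavior changes at a critical flux $W_{\rm crit}$, which they located numerically. Since it is a smooth perfect-fluid flow, its two reservoirs are at the same temperature and nothing determines $W$. The effect of dissipation, and whether it allows unequal temperatures, was left as an open problem.

In this paper we solve this problem. We hold the reservoirs at temperatures $\Tin>\Tout$ and find the stationary flow between them. Horizons joining reservoirs at different temperatures are known in AdS as flowing funnels \cite{FMS,LSW}, where the heat moves on a prescribed boundary geometry. For the BIon the shape of the channel is itself an unknown.

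We first need the viscosities of the F1-D3 fluid. The general form of viscous hydrodynamics with string charge is given in \cite{GHI,AGJP}. For asymptotically flat branes the coefficients have been computed for neutral branes \cite{CEH}, for the D3-brane \cite{EHR} and for branes with a single top-form or Maxwell charge \cite{DGP}. The bound state is anisotropic and has three bulk viscosities, which we obtain in \eqref{visc}.

With these we find that a flowing BIon always has $\Tout<\Tin$, and we reduce the temperature drop to the quadrature \eqref{drop}. For a long thin wormhole at low temperature the thermal resistance is
\begin{equation}
\label{introR}
\lim_{W\to0}\frac{\Tin-\Tout}{W}=\frac{31\,\Gamma(3/4)^2}{40\,\pi^{9/2}}\,\frac{1}{N^2T^4\kappa^{3/2}}
\spa \kappa=\frac{kT_{\rm F1}}{4\pi NT_{\rm D3}}\, ,
\end{equation}
where $N$ and $k$ count the D3-branes and F-strings. It does not depend on the brane separation $\Delta$.

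The viscous drop is of first order in the derivative expansion. Larger temperature differences are sustained in another way. The wormhole acts as a de Laval nozzle: the flux saturates, the flow turns supersonic, and a standing shock makes it subsonic again. The mechanism is classical for a gas in a rigid nozzle \cite{CF}, and transonic flows and shocks have been studied for the conformal holographic fluid in \cite{DGOS,KKM}. Here the nozzle is elastic, it can have two bottlenecks, and the equation of state is neither isotropic nor convex. We show nonetheless that, whenever the static BIon with the given throat radius exists at $\Tin$, there is a solution for every $0<\Tout<\Tin$, with a unique flux and a unique shock radius. The first law of \cite{flowing} extends to these solutions.

The same analysis sharpens two statements of \cite{flowing}. The critical flux has the closed form \eqref{Wcrit}, and it is the saturation flux of a thin wormhole. The exponential growth of $\Delta$ reported there cannot persist at large $W$, since the smallest separation grows as $\sqrt W$.

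As in \cite{flowing}, we solve the effective equations and do not construct the ten-dimensional metric. We resolve weak shocks within the derivative expansion. Strong shocks are obtained only as discontinuous solutions of the conservation laws.

The plan is as follows. Section \ref{sec:fluid} derives the viscosities and Section \ref{sec:setup} sets up the boundary value problem. Smooth flows are treated in Section \ref{sec:smooth} and flows with a shock in Section \ref{sec:shock}. Section \ref{sec:thermo} gives the thermodynamics, and we conclude in Section \ref{sec:concl}. Appendix \ref{app} derives the viscosities a second time, from the horizon.

\section{Viscous fluid description of F1-D3-brane bound state}
\label{sec:fluid}

\subsection{Local thermodynamics}

The black F1-D3 solution \cite{Harmark} has a horizon radius $r_0$, a charge parameter $\alpha$ and an angle $\zeta$. Its local temperature, entropy density and D3-brane number are \cite{hot1,flowing}
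\begin{equation}
\label{Ts}
\CT=\frac{1}{\pi r_0\cosh\alpha}\, ,\quad s=2\pi^3T_{\rm D3}^2r_0^5\cosh\alpha\, ,\quad
N=2\pi^2T_{\rm D3}r_0^4\cos\zeta\cosh\alpha\sinh\alpha\, .
\end{equation}
We use the variables
\begin{equation}
x=\tanh^2\alpha\spa \sigma=\sin^2\zeta\spa q=\frac{NT_{\rm D3}}{\cos\zeta}\, .
\end{equation}
After eliminating $r_0$, the energy density and the pressures along and across the strings given in \cite{flowing} read
\begin{equation}
\label{eos}
\epsilon=q\,\frac{5-x}{4\sqrt x}\spa P_\parallel=-q\,\frac{1+3x}{4\sqrt x}\spa P_\perp=P_\parallel+q\sigma\sqrt x\, .
\end{equation}
Both pressures are negative. With the string density $q_F=q\sin\zeta$ and its potential $\mu_F=\sqrt x\sin\zeta$ we have, at fixed $N$,
\begin{equation}
\label{local}
\epsilon+P_\parallel=\CT s\spa P_\perp-P_\parallel=\mu_Fq_F\spa dP_\parallel=s\,d\CT-\mu_F\,dq_F\, .
\end{equation}
The speed of sound along the strings is given by
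\begin{equation}
c^2=\Big(\frac{\partial P_\parallel}{\partial\epsilon}\Big)_\zeta=\frac{3x-1}{5+x}\, .
\end{equation}
As in \cite{flowing} we build the BIon from the branch $1/3<x<1$, which is connected to the extremal limit $x=1$.

\subsection{Entropy balance}

Let $u^a$ be the fluid velocity, $n^a$ the unit vector along the strings and $\Delta^{ab}$ the projector orthogonal to both. We consider flows that are isotropic about $n^a$ at each point, as radial flows are.\footnote{The bound state also has an induced D1-brane current, dual to $\mu_F\,u\wedge n$. For radial flows this two-form is closed identically, so it gives no further equation.} In the Landau frame the string current is $q_F\,u\wedge n$ and
\begin{equation}
T^{ab}=\epsilon u^au^b+(P_\parallel+\Pi_\parallel)n^an^b+(P_\perp+\Pi_\perp)\Delta^{ab}\, .
\end{equation}
Define
\begin{equation}
\theta_\parallel=n^an^bD_au_b\spa \theta_\perp=\Delta^{ab}D_au_b\spa \theta=\theta_\parallel+\theta_\perp\, ,
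\end{equation}
and write a dot for $u^a\partial_a$. First-order scalars that are odd in $n^a$ cannot enter $\Pi_\parallel$ or $\Pi_\perp$, because reversing the string charge is a symmetry. The extrinsic curvature cannot enter linearly, because it is a vector of the transverse $SO(6)$. The bending moment that it induces affects the equations of motion at the same order as second-order stresses \cite{CE,Armas}. Finally, $\dot\CT$ and $\dot\zeta$ are eliminated by the ideal equations. Hence
\begin{equation}
\Pi_\parallel=-\nu_\parallel\theta_\parallel-\nu_\times\theta_\perp\spa
\Pi_\perp=-\nu_\times\theta_\parallel-\nu_\perp\theta_\perp\, ,
\end{equation}
where the cross coefficients agree by the Onsager relation \cite{GHI}.

String conservation gives $\dot q_F=-q_F\theta_\perp$. Using this and \eqref{local}, the equation $u_bD_aT^{ab}=0$ becomes
\begin{equation}
\label{balance}
\CT D_a(su^a)=\nu_\parallel\theta_\parallel^2+2\nu_\times\theta_\parallel\theta_\perp+\nu_\perp\theta_\perp^2
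\equiv\frac{s}{2\pi}\,Q(\theta_\parallel,\theta_\perp)\, .
\end{equation}
We will need the ideal evolution of the parameters. Put $a=\dot\alpha\tanh\alpha$. Conservation of strings, of entropy and of $N$ gives
\begin{equation}
\label{ideal}
\dot\zeta=-\theta_\perp\sin\zeta\cos\zeta\spa
5\frac{\dot r_0}{r_0}+a=-\theta\spa
4\frac{\dot r_0}{r_0}+\sigma\theta_\perp+\frac{1+x}{x}\,a=0\, ,
\end{equation}
and therefore
\begin{equation}
\label{adef}
a=\frac{x\Psi}{5+x}\spa \Psi\equiv4\theta-5\sigma\theta_\perp\, .
\end{equation}

\subsection{The viscosities}

We compute $Q$ by mapping the bound state to a neutral brane. The idea of generating charged hydrodynamics from neutral hydrodynamics by dimensional reduction appears in \cite{GSSST,DiDato}. We combine it with T-duality and time-dependent radii.

Our input is the result of \cite{CEH}. The neutral black $p$-brane with transverse sphere $S^{n+1}$ has a regular first-order solution for any long-wavelength flow, with shear viscosity $\eta=s/4\pi$ and bulk viscosity $2\eta(\frac1p+\frac1{n+1})$. For $n=4$ this says that the entropy of a fluid element grows, per unit proper time, at the fractional rate
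\begin{equation}
\label{CEHrate}
\frac{r_0}{2}\Big[{\rm tr}\,B^2+\frac15({\rm tr}\,B)^2\Big]\, ,
\end{equation}
where $B$ is the symmetrized velocity gradient in the rest frame.

It is enough to consider a uniformly expanding F1-D3 fluid. In comoving coordinates this is a homogeneous brane on a three-torus whose sides $L_i(t)$ grow at the rates $(\theta_\parallel,\frac12\theta_\perp,\frac12\theta_\perp)$, with constant asymptotic string coupling. We T-dualize the three circles and lift to eleven dimensions. The strings become momentum along direction 1 and the D3-branes become momentum along the M-theory circle, direction 4. The solution is now the neutral 4-brane with $n=4$ and radius $r_0$, boosted with rapidity $\alpha$ along $e=(\sin\zeta,0,0,\cos\zeta)$.

With $U=L_1L_2L_3$, the four new radii are proportional to $U^{1/3}/L_i$ and $U^{-2/3}$. Their expansion rates form the diagonal matrix
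\begin{equation}
H={\rm diag}\Big(\frac\theta3-\theta_\parallel,\ \frac\theta3-\frac{\theta_\perp}2,\ \frac\theta3-\frac{\theta_\perp}2,\ -\frac{2\theta}3\Big)\, .
\end{equation}
The asymptotic metric of the other seven dimensions is multiplied by $U^{2/3}(t)$. We normalize this factor to one at the instant considered. Its first derivative is removed by a special conformal change of coordinates, so it has no effect at first order.

In the orthonormal frame of the torus the velocity $\hat u=(\cosh\alpha,e\sinh\alpha)$ has the gradients
\begin{equation}
\nabla_0\hat u_0=-\dot\alpha\sinh\alpha\, ,\quad
\nabla_0\hat u_i=\frac{d}{dt}(e_i\sinh\alpha)\, ,\quad
\nabla_i\hat u_0=-H_{ij}e_j\sinh\alpha\, ,\quad
\nabla_i\hat u_j=H_{ij}\cosh\alpha\, .
\end{equation}
Let $w=(\cos\zeta,0,0,-\sin\zeta)$. Then $H_{ew}=\theta_\perp\sin\zeta\cos\zeta$, and \eqref{ideal} gives $\dot e=-H_{ew}w$. We project on the rest-frame directions $E=(\sinh\alpha,e\cosh\alpha)$, $w$, $2$ and $3$. The non-zero components are
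\begin{equation}
B_{EE}=(a+H_{ee})\cosh\alpha\, ,\quad B_{ww}=H_{ww}\cosh\alpha\, ,\quad
B_{22}=B_{33}=H_{22}\cosh\alpha\, ,\quad B_{Ew}=H_{ew}\, .
\end{equation}
The total entropy is invariant under the dualities. By \eqref{balance} its fractional growth per unit $t$ is $Q/(2\pi\CT)=\frac12Qr_0\cosh\alpha$. This must equal \eqref{CEHrate} divided by the time dilation factor $\cosh\alpha$. Thus
\begin{equation}
\label{squares}
Q=(a+H_{ee})^2+H_{ww}^2+2H_{22}^2+2(1-x)H_{ew}^2+\frac15(a+{\rm tr}\,H)^2\, .
\end{equation}
For $0<x,\sigma<1$ this form is positive definite, since $H_{ew}=H_{22}=0$ forces $\theta_\perp=\theta_\parallel=0$.

We expand \eqref{squares} using
\begin{equation}
{\rm tr}\,H^2+\frac15({\rm tr}\,H)^2=\theta_\parallel^2+\frac12\theta_\perp^2+\frac15\theta^2
\spa H_{ee}+\frac15{\rm tr}\,H=-\frac\Psi5\, ,
\end{equation}
and obtain
\begin{equation}
\label{Q}
Q=\theta_\parallel^2+\frac12\theta_\perp^2+\frac15\theta^2-2x\sigma(1-\sigma)\theta_\perp^2-\frac25a\Psi+\frac65a^2\, .
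\end{equation}
By \eqref{adef} the last two terms equal $-g\Psi^2$, with $g$ as below. The viscosities are therefore
\begin{equation}
\label{visc}
\begin{gathered}
\nu_\parallel=\frac{s}{2\pi}\Big[\frac65-16g\Big]\spa
\nu_\times=\frac{s}{2\pi}\Big[\frac15-4g(4-5\sigma)\Big]\, ,\\
\nu_\perp=\frac{s}{2\pi}\Big[\frac7{10}-2x\sigma(1-\sigma)-g(4-5\sigma)^2\Big]\spa
g=\frac{2x(5-2x)}{5(5+x)^2}\, .
\end{gathered}
\end{equation}
For $\sigma=0$ this is an isotropic fluid with $\eta=s/4\pi$ and bulk viscosity $\frac{80}{3}\eta\,(5+6\sinh^2\alpha)^{-2}$. This agrees with the direct computation for the D3-brane, eq.~(1.15) of \cite{DGP}. In the extremal limit we find
\begin{equation}
\label{Qext}
Q\big|_{x=1}=\frac23\Big(\theta_\parallel-\frac{1-2\sigma}{2}\,\theta_\perp\Big)^2+\frac12\sigma^2\theta_\perp^2\, .
\end{equation}

\section{Setup for BIon with two temperatures}
\label{sec:setup}

\subsubsection*{Embedding and conservation laws}

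The two sheets are no longer mirror images, so we use a coordinate that covers both. The brane is the surface of revolution of a curve $(r(\ell),z(\ell))$ in flat space, with arc length $\ell\in\mathbb R$ and induced metric
\begin{equation}
ds^2=-dt^2+d\ell^2+r(\ell)^2d\Omega_2^2\spa r'^2+z'^2=1\, .
\end{equation}
The radius has a single minimum $\rmin$ at $\ell=0$, where $z'=1$, and tends to infinity at both ends. The fluid velocity is $u=\gamma(\partial_t+v\partial_\ell)$ with $\gamma=(1-v^2)^{-1/2}$, so that
\begin{equation}
\theta_\parallel=(\gamma v)'\spa \theta_\perp=2\gamma v\,\frac{r'}{r}\, .
\end{equation}
Each sphere has area $A=4\pi r^2$ and is crossed by $k$ strings. This fixes
\begin{equation}
\tan\zeta=\frac{\kappa}{r^2}\spa \sigma=\frac{\kappa^2}{r^4+\kappa^2}\spa Aq=\frac{kT_{\rm F1}}{\sin\zeta}\, .
\end{equation}
The energy flux and the total tension across a sphere are
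\begin{equation}
\label{Wtau}
W=AT^{t\ell}=A\gamma^2v(\CT s+\Pi_\parallel)\spa
\tau=-AT^{\ell\ell}=-A(P_\parallel+\Pi_\parallel)-vW\, .
\end{equation}
In Cartesian coordinates $X^\mu$ the intrinsic and extrinsic blackfold equations combine into $D_a(T^{ab}\partial_bX^\mu)=0$. The time, $z$ and radial components give
\begin{equation}
\label{eom}
W'=0\spa \tau z'=f\spa (\tau r')'=-8\pi r(P_\perp+\Pi_\perp)\, ,
\end{equation}
where the constant $f$ is the tension at the throat.

\subsubsection*{Global temperature and boundary conditions}

We define the global temperature as the ratio of the energy flux to the entropy flux,
\begin{equation}
\label{Tdef}
\frac WT=A\gamma vs\, .
\end{equation}
At leading order this is the relation $T=\gamma\CT$ of \cite{flowing}. The entropy balance \eqref{balance} becomes
\begin{equation}
\label{Teq}
W\Big(\frac1T\Big)'=\frac{As}{2\pi\CT}\,Q\, .
\end{equation}
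We require $v\to0$ at both ends, with $T\to\Tin$ as $\ell\to-\infty$ and $T\to\Tout$ as $\ell\to+\infty$.

We write $\overline T=T/T_{\rm bnd}$ with $T_{\rm bnd}^4=4\sqrt3\,T_{\rm D3}/(9\pi^2N)$, and we assume
\begin{equation}
\label{domain}
\overline T_{\rm in}^{\,4}<\cos\zeta(\rmin)\, .
\end{equation}
This is the range of throat radii for which the static BIon of \cite{hot1} exists at $\Tin$ with $x>1/3$. The derivative expansion is an expansion in the Knudsen number ${\rm Kn}=1/(T\sqrt\kappa)$ at fixed $\overline T$ and $\rmin/\sqrt\kappa$.

\section{The blackfold equations for smooth flow}
\label{sec:smooth}

We first analyze the ideal equations, for which $T$ is constant by \eqref{Teq}. Viscosity is added in Section \ref{sec:drop}.

\subsection{The sonic point}
\label{sec:sonic}

For $\Pi_\parallel=0$, the relations $T=\gamma\CT$ and \eqref{Wtau} take the algebraic form
\begin{equation}
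\label{Lm}
\Lambda\equiv\Lambda_0\frac{\overline T^4}{\cos\zeta}=\gamma^4\sqrt x\,(1-x)\spa
m\equiv\frac{W\sin\zeta}{kT_{\rm F1}}=\gamma^2v\,\frac{1-x}{\sqrt x}\spa \Lambda_0=\frac{2}{3\sqrt3}\, .
\end{equation}
We call a state $(x,v)$ admissible if $1/3<x<1$ and $\Lambda<\Lambda_0$. By \eqref{domain}, every state on the BIon with $T\le\Tin$ is admissible. Eliminating $dx$ from the differentials of \eqref{Lm} gives
\begin{equation}
\label{dm}
d\ln m=\gamma^2\Big(1-\frac{v^2}{c^2}\Big)\frac{dv}{v}+\frac{1+x}{3x-1}\,d\ln\Lambda\, .
\end{equation}
In terms of the physical variables this is
\begin{equation}
\label{dW}
d\ln W=\gamma^2\Big(1-\frac{v^2}{c^2}\Big)\frac{dv}{v}+\Big(1+\frac1{c^2}\Big)d\ln T+2\beta\,d\ln r
\spa \beta(x,\sigma)=1-\frac{4x\sigma}{3x-1}\, .
\end{equation}
We also differentiate $\tau=-AP_\parallel-vW$. Since $Aq_F$ is constant, \eqref{local} gives $d(AP_\parallel)=As\,d\CT+P_\perp dA$. Moreover $As\,d\CT=As\,dT/\gamma-Wdv$. Hence
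\begin{equation}
\label{dtau}
d\tau=-\frac{As}{\gamma}\,dT-v\,dW-8\pi rP_\perp\,dr\, .
\end{equation}

On the sonic states $v=c$, the quantities \eqref{Lm} are
\begin{equation}
\Lambda_s(x)=\frac{\sqrt x\,(1-x)(5+x)^2}{4(3-x)^2}\spa
m_s(x)^2=\frac{(1-x)^2(3x-1)(5+x)}{4x(3-x)^2}\, ,
\end{equation}
and they satisfy
\begin{equation}
\frac{d\ln\Lambda_s}{dx}=\frac{3x-1}{1+x}\,\frac{d\ln m_s}{dx}=\frac{3(1+x)(x^2-10x+5)}{2x(1-x)(5+x)(3-x)}\, .
\end{equation}
Both functions increase up to $x_*=5-2\sqrt5<2/3$ and then decrease to zero. We have $\Lambda_s(1/3)=\Lambda_0$ and $\Lambda_s(2/3)=289\Lambda_0/(196\sqrt2)>\Lambda_0$. For each $\Lambda<\Lambda_0$ there is thus exactly one sonic state. Its value $x_s(T,r)$ exceeds $2/3$, increases with $r$ and decreases with $T$.

Fix $T$ and $r$ with $\Lambda<\Lambda_0$, and let $v$ run from 0 to 1. By \eqref{Lm}, $x$ increases and $m$ vanishes at both ends. By \eqref{dm}, the only critical point of $m$ is the sonic state. A sphere of radius $r$ can therefore carry at most the flux
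\begin{equation}
\label{Ws}
W_s(T,r)=kT_{\rm F1}\,\frac{m_s(x_s)}{\sin\zeta}\, .
\end{equation}
Each flux $0<W<W_s$ is carried by exactly two states, a subsonic one with $x<x_s$ and a supersonic one with $x>x_s$. These are the lower and upper branches found in \cite{flowing}. They meet at $v=c$. The value $v=1/\sqrt3$ used there is the low-temperature limit of this condition.

\subsection{Critical energy flux}

The critical flux of \cite{flowing} is the value at which two curves $v(r)$ of constant $W$ and $T$ touch. This happens at a critical point of $W(v,r)$. By \eqref{dW} such a point has $v=c$ and $\beta=0$, that is $\sigma=(3x-1)/(4x)$. Substituting in \eqref{Lm} gives the critical line and the critical radius $r_c$ in closed form,
\begin{equation}
\label{Wcrit}
\overline T^4=\frac{3\sqrt3}{16}\,\frac{(1-x)(5+x)^2\sqrt{1+x}}{(3-x)^2}\, ,\quad
W_{\rm crit}=kT_{\rm F1}\frac{(1-x)\sqrt{5+x}}{3-x}\, ,\quad
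r_c^4=\kappa^2\,\frac{1+x}{3x-1}\, .
\end{equation}
The derivative of $\ln\overline T$ has the sign of $(3x-1)(x^2-8x-17)$, which is negative. So $1/3<x<1$ covers $0<\overline T<1$ exactly once. For the rescaled flux $\overline W=\sqrt3\,W/(2\pi NT_{\rm D3}\overline T^4)$ of \cite{flowing} we get
\begin{equation}
\overline W_{\rm crit}=\frac{32\kappa\,(3-x)}{3\sqrt{1+x}\,(5+x)^{3/2}}
=\frac{16\kappa}{9\sqrt3}\Big(1+\frac{16\,\overline T^4}{27\sqrt6}+O(\overline T^8)\Big)\, .
\end{equation}
At $\overline T=1/2$ the two terms shown give $1.042\,\kappa$, matching to this accuracy the numerical value $1.04225\,\kappa$ quoted there.

By \eqref{dW}, $W_s$ increases strictly with $T$, and $\partial\ln W_s/\partial\ln r=2\beta(x_s,\sigma)$. The function $\beta(x_s,\sigma)$ increases strictly with $r$, decreases with $T$ and tends to 1 at large $r$. It can vanish only at $r_c$. Hence $W_s(\Tin,r)$ has a unique minimum on $r\ge\rmin$,
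\begin{equation}
\label{Wmax}
W_{\rm max}=W_s(\Tin,r_b)\spa r_b=\max\{\rmin,\,r_c(\Tin)\}\, .
\end{equation}
We call a sphere of radius $r_b$ a bottleneck. For $\rmin\ge r_c$ there is one, at the throat. For $\rmin<r_c$ there is one on each sheet, and $W_{\rm max}=W_{\rm crit}$. We note for later use that
\begin{equation}
\label{betapos}
\beta\big(x_s(T,r),\sigma(r)\big)>0\qquad\mbox{for } r>r_b\mbox{ and }T\le\Tin\, .
\end{equation}

\subsection{Brane separation}
\label{sec:sep}

The tension is positive in every admissible state. For $v\le c$ this follows from
\begin{equation}
\label{eighth}
\frac{vW}{-AP_\parallel}=\frac{4\gamma^2v^2(1-x)}{1+3x}\le\frac{2(3x-1)(1-x)}{(3-x)(1+3x)}\le\frac18\, ,
\end{equation}
where we used $(3x-1)(1-x)\le1/3$ and $(3-x)(1+3x)\ge16/3$. For $v>c$ it follows from \eqref{dtau}, which shows that at fixed $T$ and $r$ the tension is smallest in the sonic state.

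Along an ideal flow $d\tau/dr=-8\pi rP_\perp>0$. We can therefore integrate $z'=f/\tau$ and $r'=\pm\sqrt{1-f^2/\tau^2}$ outward from $\rmin$, with $f=\tau(\rmin)$, and the result solves \eqref{eom}. In particular a subsonic flowing BIon exists precisely for $W<W_{\rm max}$. The separation is
\begin{equation}
\label{Delta}
\Delta=\sum_{\rm sheets}\int_{\rmin}^\infty\frac{f\,dr}{\sqrt{\tau^2-f^2}}\, .
\end{equation}
Since $0<\tau\le-AP_\parallel$, we have
\begin{equation}
\frac{d\ln\tau}{d\ln r}=\frac{-2AP_\perp}{\tau}\ge\frac{2P_\perp}{P_\parallel}>2(1-\sigma)=\frac{d\ln\sqrt{r^4+\kappa^2}}{d\ln r}\, .
\end{equation}
For subsonic flow, \eqref{eighth} and $P_\perp/P_\parallel<1$ also give $d\ln\tau/d\ln r<16/7$. The integrand of \eqref{Delta} then exceeds $(\rmin/r)^{16/7}$. Integrating the two bounds we find
\begin{equation}
\label{bounds}
\frac{14}{9}\,\rmin<\Delta<\frac12\,{\rm B}\Big(\frac14,\frac12\Big)\frac{\sqrt{\rmin^4+\kappa^2}}{\rmin}\, ,
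\end{equation}
where ${\rm B}$ is the Euler beta function. The upper bound is the separation of the extremal BIon.

At fixed $\rmin$ the separation is thus bounded independently of $W$. At large $W$ the throat must be wide enough that $W\le W_s(T,\rmin)$. By \eqref{Ws}, $W_s/r^2$ tends to a positive constant at large $r$, so the smallest allowed radius grows as $\sqrt W$. By \eqref{bounds}, the smallest separation at fixed $T$ lies between two constant multiples of $\sqrt W$.

\subsection{Temperature drop and thermal resistance}
\label{sec:drop}

We now include viscosity. For $W>0$ we have $\theta_\perp\ne0$ away from the throat, and $Q$ is positive definite. Equation \eqref{Teq} then gives $\Tout<\Tin$. No flow between reservoirs at equal temperature survives at first order.

Each ideal flow with $W<W_{\rm max}$ has a unique first-order correction with the same $\Tin$, $W$ and $\rmin$. To construct it, evaluate $\Pi_\parallel$, $\Pi_\perp$ and $Q$ on the ideal flow and integrate \eqref{Teq} for $T(\ell)$. The integral converges because $\theta_\parallel,\theta_\perp=O(r^{-3})$. Next solve \eqref{Wtau} and \eqref{Tdef} for the shifts of $x$ and $v$, which is possible by \eqref{dW} since $v<c$. The remaining component of \eqref{eom} is
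\begin{equation}
\tau r''=-8\pi r(P_\perp+\Pi_\perp)(1-r'^2)\, .
\end{equation}
This equation is regular at the throat, and it fixes the shape given $r(0)=\rmin$ and $r'(0)=0$. Both sheets remain asymptotically flat because $z'=f/\tau=O(r^{-2})$.

On the ideal flow \eqref{dW} gives $(1-v^2/c^2)\theta_\parallel=-\beta\theta_\perp$. To first order \eqref{Teq} reads $T'=-Q/(2\pi v)$. Integrating over both sheets we obtain
\begin{equation}
\label{drop}
\Tin-\Tout=\frac4\pi\int_{\rmin}^\infty\frac{dr}{r^2}\,\gamma^2v\,\sqrt{1-\frac{f^2}{\tau^2}}\;
Q\Big(-\frac{\beta}{1-v^2/c^2},\,1\Big)\, .
\end{equation}
All quantities in the integrand are algebraic functions of $r$, fixed by \eqref{Lm}. The formula holds to all orders in $v$ for fixed $W<W_{\rm max}$, and the fractional drop is of order ${\rm Kn}$.

For $W\to0$ we have $v=W/(ATs)$. The thermal resistance $\CR=(\Tin-\Tout)/W$ is then an integral over the static BIon,
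\begin{equation}
\CR=\frac{1}{\pi^2T}\int_{\rmin}^\infty\frac{dr}{r^4s}\,\sqrt{1-\frac{f^2}{\tau^2}}\;Q(-\beta,1)\, .
\end{equation}
For $\overline T\to0$ we have $x\to1$, $s=\pi^2N^2T^3/(2\cos^2\zeta)$, $\tau\propto\sqrt{r^4+\kappa^2}$ and $\beta=1-2\sigma$. From \eqref{Qext}, $Q(-\beta,1)=\frac12(3\beta^2+\sigma^2)$. Hence
\begin{equation}
\label{Rlow}
\CR=\frac{1}{\pi^4N^2T^4}\int_{\rmin}^\infty dr\,\sqrt{r^4-\rmin^4}\;\frac{3(r^4-\kappa^2)^2+\kappa^4}{(r^4+\kappa^2)^{7/2}}\, .
\end{equation}
For a wide throat, $\rmin\gg\sqrt\kappa$, the integral is $\frac34{\rm B}(\frac34,\frac32)\,\rmin^{-3}$. For a thin throat, $\rmin\ll\sqrt\kappa$, changing variable to $r^4/\kappa^2$ gives
\begin{equation}
\frac{1}{4\kappa^{3/2}}\Big[7\,{\rm B}\Big(\frac34,\frac{11}4\Big)-6\,{\rm B}\Big(\frac74,\frac74\Big)\Big]
=\frac{31\,\Gamma(3/4)^2}{40\sqrt\pi\,\kappa^{3/2}}\, .
\end{equation}
This is \eqref{introR}, with the thin limit taken after ${\rm Kn}\to0$ and $\overline T\to0$. In this limit $\Delta\sim\kappa/\rmin$ diverges while $\CR$ stays finite, so Fourier's law does not hold. The integral is dominated by $r\sim\sqrt\kappa$. The entropy is produced at the two mouths, and the long tube between them adds no resistance.

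\section{The blackfold equations with a shock}
\label{sec:shock}

We return to leading order and allow any $0<\Tout<\Tin$. We look for solutions with a continuously differentiable embedding, and with fluid variables that are smooth except at finitely many points, where they have one-sided limits. The conservation laws \eqref{eom} require $W$ and $\tau$ to be continuous. These are the relativistic Rankine--Hugoniot conditions \cite{Taub}. The entropy flux $W/T$ must not decrease, so $T$ must not increase along the flow.

\subsection{The jump conditions}
\label{sec:jump}

\subsubsection*{Direction of the jump}

Fix $r$ and $W>0$, and hence $m$. By \eqref{Lm}, $v$ is then an increasing function of $x$, and a state is subsonic exactly when $m<m_s(x)$. The subsonic states thus fill an interval $(x_-,x_+)$ around $x_*$. Admissible states with $v\ge c$ have $x>2/3>x_*$, so all admissible states lie in $(x_-,1)$.

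On $(x_-,1)$, equations \eqref{dW} and \eqref{dtau} show that $\tau$ increases up to $x_+$ and decreases afterwards. At most two states in this interval share a value of $\tau$. If there are two, one is supersonic and one is subsonic, and we label them 1 and 2 respectively. From \eqref{dtau} and \eqref{Tdef} we have $d\ln T=-\gamma^2v\,d\tau/W$. Integrating by parts,
\begin{equation}
\label{Tjump}
\ln\frac{T_1}{T_2}=\frac1W\int_2^1(\tau-\tau_1)\,d(\gamma^2v)>0\, .
\end{equation}
A shock therefore takes a supersonic state to a subsonic one, and the latter is unique.

\subsubsection*{Existence of the downstream state}

We now show that every admissible supersonic state 1 has such a partner, and that
\begin{equation}
\label{key}
p\equiv\sqrt{x_1x_2}>x_s(T_1,r)\, .
\end{equation}
This inequality will fix the direction in which the shock moves when $\Tout$ changes.

Put $\hat\tau=\tau/(Aq)$. From \eqref{eos} and \eqref{Wtau},
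\begin{equation}
\label{factors}
\frac{1+3x}{4\sqrt x}-\hat\tau=mv\spa \frac{5-x}{4\sqrt x}-\hat\tau=\frac mv\, .
\end{equation}
The product of the left-hand sides is $m^2$. For given $\hat\tau$, this product takes the same value at $x_1\ne x_2$ if and only if
\begin{equation}
\label{tauhat}
\hat\tau=(\sqrt{x_1}+\sqrt{x_2})\,\frac{5+3p^2}{8p(3-p)}\, .
\end{equation}
We insert this in the second equation of \eqref{factors} for state 1 and use $m/v=\gamma^2(1-x)/\sqrt x$. Then \eqref{tauhat} is equivalent to $\gamma_1^2=K(x_1,p)$, where
\begin{equation}
K(x,p)=\frac{(1+p)(5+p)}{8p(3-p)}\Big[1+\frac{h(p)}{1-x}\Big]\spa h(p)=\frac{(1-p)(3p-1)}{1+p}\, .
\end{equation}
We must therefore solve $L(x_1,p)=\Lambda_1$ for $p$, where $L(x,p)=\sqrt x\,(1-x)K(x,p)^2$. One checks that
\begin{equation}
L(p,p)=\Lambda_s(p)\spa
\frac{\partial\ln L}{\partial x}=\frac{(1+x)\,[h(p)-h(x)]}{2x(1-x)\,[1-x+h(p)]}\, .
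\end{equation}
The derivative $h'(x)$ has the sign of $5-6x-3x^2$, which is negative for $x\ge2/3$. Since $x_1>x_s>2/3$, it follows that
\begin{equation}
L(x_1,x_s)>\Lambda_s(x_s)=\Lambda_1>\Lambda_s(x_1)=L(x_1,x_1)\, .
\end{equation}
By continuity there is a solution $p\in(x_s,x_1)$.

Set $x_2=p^2/x_1$, so that $4/9<x_2<x_1$. The second left-hand side in \eqref{factors} decreases with $x$, so it is positive at $x_2$. The first is then positive because the product is $m^2$, and it is smaller than the second. Thus \eqref{factors} defines a velocity $0<v_2<1$. Finally,
\begin{equation}
m^2<m_s(2/3)^2=\frac{17}{392}<\frac{1225}{25392}=m_s(4/9)^2\, ,
\end{equation}
which gives $x_-<4/9<x_2$. State 2 is therefore the subsonic partner. It is admissible because $T_2<T_1$, and \eqref{key} holds.

\subsection{The choked BIon}

\subsubsection*{Form of the solution}

Suppose that a solution with $\Tout<\Tin$ exists. We cannot have $W=0$, because then $T=\CT$ and continuity of $\tau$ makes $\CT$ continuous. The entropy condition gives $W>0$ and $T\le\Tin$ everywhere. Since $T$ changes only at shocks, there is at least one.

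The flow starts subsonic and is supersonic just before its first shock. It thus passes a sonic point at temperature $\Tin$, and \eqref{Wmax} gives $W\ge W_{\rm max}$. On the other hand, immediately after the last bottleneck we have
\begin{equation}
W\le W_s(T,r_b)\le W_{\rm max}\, ,
\end{equation}
where the second inequality is strict if $T<\Tin$. Hence $W=W_{\rm max}$, and the first shock stands beyond the last bottleneck, at some radius $r_{\rm sh}>r_b$ on the cold sheet.

Behind this shock the flow is subsonic, and $W_s(T_2,r)$ increases outward by \eqref{betapos}. The flow never becomes sonic again, so there is no second shock and $T_2=\Tout$.

The branch can change continuously only at a bottleneck. The flow is therefore subsonic before the first bottleneck, and supersonic between the last one and the shock. If there are two bottlenecks, either branch can be used between them.

\subsubsection*{Existence and position of the shock}

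Conversely, take $W=W_{\rm max}$ and any $r_{\rm sh}>r_b$, and assign the branches as above. Section \ref{sec:jump} supplies the downstream state, and \eqref{betapos} lets it extend to infinity, where $v\to0$. On each sheet $\tau(r)$ is continuous and positive, with positive derivative. The embedding then exists as in Section \ref{sec:sep}, and it obeys the upper bound in \eqref{bounds}.

It remains to find $\Tout$ as a function of $r_{\rm sh}$. It is determined by $\tau_1(\Tin,W,r_{\rm sh})=\tau_2(\Tout,W,r_{\rm sh})$. By \eqref{dtau} and the implicit function theorem it is smooth, with
\begin{equation}
\label{dTout}
\frac{d\Tout}{dr_{\rm sh}}=-\frac{2\gamma_2}{r_{\rm sh}\,s_2}\,(P_{\perp2}-P_{\perp1})\, .
\end{equation}
From \eqref{eos},
\begin{equation}
\label{Pjump}
P_{\perp2}-P_{\perp1}=q\,(\sqrt{x_1}-\sqrt{x_2})\,\frac{3p-1}{4p}\,\beta(p,\sigma)>0\, .
\end{equation}
The sign follows from \eqref{key} and \eqref{betapos}, because $\beta$ increases with its first argument. So $\Tout$ decreases strictly as the shock moves outward.

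As $r_{\rm sh}\to r_b$, state 1 becomes sonic. Then $x_s<p<x_1$ forces $x_2-x_1\to0$, and $\Tout\to\Tin$. As $r_{\rm sh}\to\infty$ we have $m\to0$ while $\Lambda_1$ has a positive limit, so $v_1\to1$ and $x_1\to1$. The first equation of \eqref{factors}, applied to both states, gives $(1+3x_2)/(4\sqrt{x_2})\to1$ and hence $x_2\to1$. Since $v_2^2<1/3$, equation \eqref{Lm} gives $\Tout\to0$.

We have thus shown the following. \emph{For every $\Tin$ and $\rmin$ obeying \eqref{domain}, and every $0<\Tout<\Tin$, there is a stationary flowing BIon. Its flux is $W_{\rm max}$, independently of $\Tout$. It has exactly one shock, on the cold sheet, whose radius increases from $r_b$ to infinity as $\Tout$ decreases from $\Tin$ to zero. The solution is unique for $\rmin\ge r_c$. For $\rmin<r_c$ there are exactly two, distinguished by the branch used between the bottlenecks.}

At low temperature the solution is elementary. For $x\to1$, equation \eqref{Lm} gives
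\begin{equation}
W=2\pi^3N^2T^4\Big(r^2+\frac{\kappa^2}{r^2}\Big)v(1-v^2)\, ,
\end{equation}
and $r_b=\max\{\rmin,\sqrt\kappa\}$. The jump conditions give $v_1v_2=(P_{\parallel1}-P_{\parallel2})/(\epsilon_1-\epsilon_2)\to1/3$. With $1/\sqrt3<v_1<1$ as a parameter,
\begin{equation}
\begin{gathered}
W_{\rm max}=\frac{4\pi^3}{3\sqrt3}\,N^2\Tin^4\Big(r_b^2+\frac{\kappa^2}{r_b^2}\Big)\, ,\\
\frac{\Tout^4}{\Tin^4}=\frac{27v_1^4(1-v_1^2)}{9v_1^2-1}\spa
\frac{r_{\rm sh}^2+\kappa^2/r_{\rm sh}^2}{r_b^2+\kappa^2/r_b^2}=\frac{2}{3\sqrt3\,v_1(1-v_1^2)}\, .
\end{gathered}
\end{equation}

\subsection{Viscous profile of the shock}

Across a thin layer $r$, $W$ and $\tau$ are constant. Equations \eqref{Wtau}, with $\Pi_\parallel=-\nu_\parallel(\gamma v)'$, become
\begin{equation}
A\epsilon=\tau+\frac Wv\spa A\nu_\parallel(\gamma v)'=\tau+vW+AP_\parallel(\epsilon)\equiv G(v)\, .
\end{equation}
The zeros of $G$ are the ideal states with the given $W$ and $\tau$. By Section \ref{sec:jump} there is none strictly between $v_2$ and $v_1$. The derivative $dG/dv=W(1-c^2/v^2)$ is positive at $v_1$, so $G<0$ in between. Since $\nu_\parallel>0$, there is a monotonic profile from $v_1$ to $v_2$, unique up to translation.

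For a small jump $\delta v=v_1-v_2$ the layer has a width of order $1/(T\delta v)$, which is long compared with the thermal length. By \eqref{Tjump} the fractional temperature drop is of order $\delta v^3$. For $\rmin\neq r_c$ the layer stands at a distance of order $\sqrt\kappa\,\delta v$ from the bottleneck. In the range
\begin{equation}
{\rm Kn}\ll1-\frac{\Tout}{\Tin}\ll1
\end{equation}
the layer is therefore thin compared with this distance, it accounts for almost all of the drop, and it lies within the derivative expansion. For a drop of order one the width is of order $1/T$. The jump conditions still follow from conservation, but the first-order profile is no longer reliable, and we have not shown that a supergravity solution resolves such a layer.

\section{Action principle and thermodynamics}
\label{sec:thermo}

\subsection{Action principle}

The free energy of \cite{flowing}, taken over both sheets, is
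\begin{equation}
\CF=\int d\ell\;\tau\, .
\end{equation}
We cut off each sheet at a fixed radius $R>r_{\rm sh}$. We regard $\tau$ as a function of $(T,W,r)$ on the relevant branch, with $T=\Tin$ before the shock and $T=\Tout$ after it. By \eqref{dtau}, varying the embedding gives the last two equations of \eqref{eom}. Varying the shock position $\ell_{\rm sh}$ on a fixed embedding gives
\begin{equation}
\frac{\partial\CF}{\partial\ell_{\rm sh}}=\tau_1-\tau_2\spa
\frac{\partial^2\CF}{\partial\ell_{\rm sh}^2}=8\pi rr'(P_{\perp2}-P_{\perp1})\, .
\end{equation}
The jump condition thus follows from the same action. By \eqref{Pjump}, the shock position is a local minimum of $\CF$ under this variation.

\subsection{Thermodynamics}

On a solution $d\ell=\tau\,|dr|/\sqrt{\tau^2-f^2}$. With $\Delta$ measured at the cutoff, \eqref{Delta} gives
\begin{equation}
\CF-f\Delta=\sum_{\rm sheets}\int_{\rmin}^Rdr\,\sqrt{\tau^2-f^2}\, .
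\end{equation}
We vary this within the family of solutions. The motion of the throat contributes nothing because the integrand vanishes there. The motion of the shock contributes nothing because $\tau$ is continuous. What remains is $\int d\ell\,\delta\tau|_r-\Delta\,\delta f$. Using \eqref{dtau} we arrive at the first law
\begin{equation}
\label{firstlaw}
d\CF=-S_{\rm in}\,d\Tin-S_{\rm out}\,d\Tout-V\,dW+f\,d\Delta\qquad\mbox{(fixed $k$, $N$ and $R$)}\, ,
\end{equation}
where
\begin{equation}
S_{\rm in}=\int_{\ell<\ell_{\rm sh}}d\ell\,\frac{As}{\gamma}\spa
S_{\rm out}=\int_{\ell>\ell_{\rm sh}}d\ell\,\frac{As}{\gamma}\spa V=\int d\ell\;v\, .
\end{equation}
The shock divides the entropy into two parts, one conjugate to each reservoir temperature. On choked solutions $W=W_{\rm max}(\Tin,\rmin)$, so three of the four variations are independent. For smooth ideal flows the two temperatures coincide and $W$ is free. At fixed $\Delta$, equation \eqref{firstlaw} then reduces to the law $d\CF=-S\,dT-V\,dW$ of \cite{flowing}.

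\section{Conclusions}
\label{sec:concl}

We have determined the heat flux through a BIon in terms of the temperatures of its two reservoirs. A subsonic flow sustains a fractional temperature difference of order ${\rm Kn}$, given by \eqref{drop} with the viscosities \eqref{visc}. For a finite difference the flux saturates at \eqref{Wmax}, and the entropy is produced in one shock on the cold brane. For thin throats the saturation flux is the critical flux \eqref{Wcrit}, which identifies the transition found in \cite{flowing} as sonic choking.

Three questions remain. We have not resolved the narrow viscous crossover between the two regimes near $W=W_{\rm max}$, which should also select between the two solutions with $\rmin<r_c$. We have not studied dynamical stability, in particular against non-spherical perturbations. Finally, strong shocks call for a planar solution of supergravity that interpolates between the two boosted F1-D3 branes of Section \ref{sec:jump}.

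\appendix

\section{More on the viscosities}
\label{app}

We rederive \eqref{Q} in type IIB supergravity with the method of Eling and Oz \cite{EO}, which was extended to anisotropic horizons in \cite{DGGJL}. The method identifies the entropy balance with the Raychaudhuri equation of the horizon. At second order in derivatives this gives
\begin{equation}
\label{ray}
Q=\sum_{i=1}^8\lambda_i^2+R_{MN}\xi^M\xi^N\, .
\end{equation}
Here $\xi$ is the horizon generator, with surface gravity $2\pi\CT$, and the $\lambda_i$ are the principal expansion rates. Each term is a square of a first-order quantity, so only the zeroth-order solution is needed.

We take the solution of \cite{Harmark} in the form given in Section 2 of \cite{flowing}. In comoving coordinates $y^i$, the Einstein-frame fields on the horizon are
\begin{equation}
\begin{gathered}
ds^2=\frac{e^{\phi/2}L_1^2dy_1^2+e^{-3\phi/2}L_2^2(dy_2^2+dy_3^2)}{\cosh\alpha}+e^{\phi/2}r_0^2\cosh\alpha\,d\Omega_5^2\, ,\\
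e^{2\phi}=1-\sigma x\spa
C_{(2)}=L_2^2\tan\zeta\,\Big(\frac{e^{-2\phi}}{\cosh^2\alpha}-1\Big)dy^2\wedge dy^3\, .
\end{gathered}
\end{equation}
In this gauge $C_{(2)}$ vanishes far from the brane, so slowly varying parameters produce no background flux. Using \eqref{ideal}, the expansion rates are
\begin{equation}
\lambda_1=\theta_\parallel-\frac a2+\frac{\dot\phi}4\, ,\quad
\lambda_{2,3}=\frac{\theta_\perp-a}2-\frac{3\dot\phi}4\, ,\quad
\lambda_{4,\dots,8}=-\frac\theta5+\frac{3a}{10}+\frac{\dot\phi}4\, .
\end{equation}
Differentiating $e^{2\phi}=1-\sigma x$ gives
\begin{equation}
Y\equiv\dot\phi+a=\frac{(1-\sigma)(a+\sigma x\theta_\perp)}{1-\sigma x}\, .
\end{equation}
Among the form fields, only $dC_{(2)}$ has a component along $\xi$ when pulled back to the horizon. Since $L_2^2\tan\zeta$ is constant, the Einstein equations give
\begin{equation}
R_{MN}\xi^M\xi^N=\frac12\dot\phi^2+\frac12e^\phi g^{22}g^{33}\dot C_{23}^2=\frac12\dot\phi^2+2(1-x)Y^2\tan^2\zeta\, .
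\end{equation}
The terms of \eqref{ray} that contain neither $\dot\phi$ nor $Y$ add up to
\begin{equation}
\theta_\parallel^2+\frac12\theta_\perp^2+\frac15\theta^2-\frac85a\theta+\frac65a^2\, .
\end{equation}
The other terms are
\begin{equation}
\begin{split}
2\dot\phi\,(Y-\theta_\perp)+2(1-x)Y^2\tan^2\zeta
&=2a\theta_\perp+2Y\Big[\frac{1-\sigma x}{1-\sigma}\,Y-a-\theta_\perp\Big]\\
&=2\sigma a\theta_\perp-2x\sigma(1-\sigma)\theta_\perp^2\, .
\end{split}
\end{equation}
The sum of the last two expressions is \eqref{Q}.

\end{document}
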